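# THE WARING PROBLEM FOR THE STABLE ELEMENTARY GROUP OF A RING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the pairs of group words $w_1,w_2$ for which, over every ring $R$, each element of the stable elementary group $E(R)$ is a value of $w_1$ times a value of $w_2$. For nontrivial words this happens if and only if there is no prime $p$ such that both are $p$-th powers. Three nontrivial words always suffice. We also show that each element of $E(R)$ is a product of five involutions, and that five is best possible.

<div align="center">CONTENTS</div>

1. Introduction.
2. Monomial matrices and their types.
3. Word values of prescribed type.
4. The upper bounds.
5. A central extension in characteristic $p$.
6. The lower bounds.

## 1. INTRODUCTION.

**1.1. The main results.** We prove the three theorems below. Their positive parts are established, for a larger class of groups, in Section 4, and their negative parts in Section 6. Rings are associative and unital, but otherwise arbitrary. The *exponent* $e(w)$ of a nontrivial element $w$ of a free group is the largest $a$ for which $w$ is an $a$-th power.

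**Theorem 1.1.** *For nontrivial words $w_1$ and $w_2$, the following are equivalent.*

(a) *The exponents $e(w_1)$ and $e(w_2)$ are coprime.*

(b) *$E(R)=w_1(E(R))\,w_2(E(R))$ for every ring $R$.*

(c) *$E(R)\subseteq w_1(GL(R))\,w_2(GL(R))$ for the free ring $R=\mathbb Z\langle s,t\rangle$.*

**Theorem 1.2.** *For any nontrivial words $w_1,w_2,w_3$ and any ring $R$,*
$$E(R)=w_1(E(R))\,w_2(E(R))\,w_3(E(R)).$$

**Theorem 1.3.** *For any ring $R$, every element of $E(R)$ is a product of five involutions in $E(R)$. Some element of $E(\mathbb Z\langle s,t\rangle)$ is not a product of four involutions in $GL(\mathbb Z\langle s,t\rangle)$.*

**Remarks: 1)** The statements are stable ones: the size of the factors depends on the matrix being factored. For general rings this cannot be avoided, see Section 1.2.
**2)** A single matrix gives all the negative statements.
**3)** The negative statements use representations of the free ring of unbounded dimension. We make no claim that they hold for any commutative ring. $\square$

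The *width* of $w$ on $E(R)$ is the least $m$ such that every element is a product of $m$ values of $w^{\pm1}$. Taking all the words equal, we get the following.

**Corollary 1.4.** *Let $w$ be a nontrivial word. If $w$ is not a proper power, its width on $E(R)$ is at most $2$ for every ring $R$. If $w$ is a proper power, the maximum of this width over all rings is exactly $3$.*

The notation is as follows. A *word* is an element $w$ of the free group $F$ on $x_1,\dots,x_d$. For a group $G$, $w(G)$ is the *set* of values $w(g_1,\dots,g_d)$ with $g_j\in G$. This set is closed under automorphisms of $G$, and it does not change when $w$ is moved by an automorphism of $F$. The group $GL(R)$ is the union of the groups $GL_n(R)$ under $g\mapsto g\oplus1$, and $E(R)$ is the subgroup generated by the elementary matrices $e_{ij}(r)$. By Whitehead's lemma, $E(R)=[GL(R),GL(R)]$. We put $[a,b]=aba^{-1}b^{-1}$, and an *involution* is any element whose square is $1$.

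**1.2. Background.** The Waring problem for a class of groups asks how many values of a given word are needed to express every element. For sufficiently large finite simple groups, Shalev [19] showed that three suffice. Larsen, Shalev and Tiep [15] then proved that $G=w_1(G)w_2(G)$ for any two nontrivial words. Hui, Larsen and Shalev [12] treat Lie groups and Chevalley groups over infinite fields; for instance, every element of a group of the latter kind is a product of two squares. For $SL_n(\mathbb Z)$ with $n$ large, Avni and Meiri [2] obtain the bound $87$.

Over a general ring there is no such theorem in any fixed rank. Dennis and Vaserstein [4], building on van der Kallen [13], showed that $SL_n(\mathbb C[x])$ has infinite commutator width for $n\ge3$. On the other hand, they proved in [5] that every element of the stable group $E(R)$ is a product of two commutators. The survey [14] discusses this contrast. Hazrat, Stepanov, Vavilov and Zhang [10, Section 6.5] raise the problem of passing from commutators to other words over rings, beginning with powers.

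For the stable group, a crude bound is easy: the theorem of [5] and the displacement argument of [3] give width at most eight for every nontrivial word. To our knowledge, the following questions were open.

(A) Does the theorem of Larsen, Shalev and Tiep hold in $E(R)$ for every ring $R$? If not, for which pairs of words does it hold?

(B) What is the least number of word values that suffices for all words and all rings?

There is a parallel question for involutions. Over a field, four suffice for each matrix of determinant $\pm1$, [7], and three suffice stably, [18]. Bounds over rings, in terms of the number of unitriangular factors, are given in [11].

(C) What is the least number of involutions that suffices stably for all rings?

Theorem 1.1 answers (A). Together with Theorem 1.2, it shows that the answer to (B) is three. Theorem 1.3 answers (C).

**1.3. Remarks on the methods.** For the upper bounds we construct word values in monomial matrices. They are recorded in a free abelian group, and unwanted terms are cancelled by adding direct summands. Trading a long product for a large direct sum is a familiar device, see [5] and [3]. The version in Section 4.2, which inserts all intermediate terms together with their inverses, is also found in [1, Proposition 3.2]. In Section 3 we separate the lifts of a loop in a finite cover by means of M. Hall's theorem, much as in Wise's work [21].

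The lower bounds are obstructions of $K_2$ type. The idea that an element of $K_2$ needing many symbols obstructs a short factorization is van der Kallen's, [13]. Our cocycle is a form of the Dennis trace, and the tensor in Section 6 is an analogue of Goldman's symplectic form, [6]. On a family of $r$-dimensional representations this tensor has rank at least $2r^2$, while a short factorization would bound its rank linearly in $r$.

## 2. MONOMIAL MATRICES AND THEIR TYPES.

Throughout Sections 2, 3, 4.1 and 4.2, $\Gamma$ is an arbitrary group.

For a finite set $\Omega$, let $M(\Omega)=\Gamma\wr \mathrm{Sym}(\Omega)$ be the group of monomial $\Omega\times\Omega$ matrices whose nonzero entries lie in $\Gamma$. An element $A$ consists of a permutation $\sigma$, acting on the right, and entries $a_\omega\in\Gamma$ in the positions $(\omega,\omega\sigma)$. The elements with $\sigma$ even form a normal subgroup $M^+(\Omega)$. For $g\in\Gamma$ and $\omega\in\Omega$, we write $g_\omega$ for the diagonal matrix with entry $g$ at $\omega$ and all other diagonal entries $1$.

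The *holonomy* of a cycle of $\sigma$, of length $L$ and passing through $\omega$, is the conjugacy class of
$$a_\omega\, a_{\omega\sigma}\cdots a_{\omega\sigma^{L-1}} .$$
Let $\mathcal T$ be the free abelian group on the conjugacy classes $\langle h\rangle$ of $\Gamma$. We call $A$ *$L$-regular* if all cycles of $\sigma$ have length $L$. Its *type* $\tau(A)\in\mathcal T$ is then the sum of the holonomies of these cycles.

**Lemma 2.1.** (i) *Two $L$-regular matrices of the same type are conjugate, after a suitable identification of their index sets.*

(ii) *If $A$ and $B$ are $L$-regular, then $\tau(A\oplus B)=\tau(A)+\tau(B)$.*

(iii) *If $A$ is $aL$-regular, then $A^a$ is $L$-regular and $\tau(A^a)=a\,\tau(A)$.*

**Proof:** Conjugation by a diagonal matrix makes all entries along a cycle equal to $1$, except for one, which can be any prescribed representative of the holonomy. This gives (i), and (ii) is clear. In (iii), each cycle of $A$ breaks into $a$ cycles of $A^a$. The product along any of these is a cyclic rearrangement of the product along the original cycle. $\square$

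For a word $w$, let $V_L(w)\subseteq\mathcal T$ be the set of types of the $L$-regular elements of $w(M^+(\Omega))$, as $\Omega$ ranges over all finite sets, including the empty one. By (ii), $V_L(w)$ is a submonoid. By (i) and the normality of $M^+(\Omega)$,

$$(1)\qquad A\in M(\Omega)\text{ is $L$-regular and }\tau(A)\in V_L(w)\ \Longrightarrow\ A\in w(M^+(\Omega)).$$

## 3. WORD VALUES OF PRESCRIBED TYPE.

We shall find a value of $w$, depending on two elements $h,h'\in\Gamma$, in which very few cycles involve both $h$ and $h'$. We write $u^{\mathbb Z}$ for the cyclic group generated by $u$.

**3.1. Finite quotients of the free group.** We use the following consequence of a theorem of M. Hall, [8]. If $H\le F$ is finitely generated and $P\subseteq F-H$ is finite, then there is a finite quotient of $F$ in which the images of $P$ and $H$ are disjoint. The adjustment of orders in the next lemma is also well known, cf. [20].

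**Lemma 3.1.** *Let $1\ne u\in F$, and let $P\subseteq F-u^{\mathbb Z}$ be finite. There is an $\ell_0\geq 1$ such that, for each positive multiple $\ell$ of $\ell_0$, $F$ has a finite quotient in which $u$ has order $\ell$ and no element of $P$ is a power of $u$.*

**Proof:** Let $Q_0$ be a quotient given by Hall's theorem for $H=u^{\mathbb Z}$, and let $\ell_0$ be the order of $u$ in $Q_0$. The Magnus embedding $x_j\mapsto1+\xi_j$ of $F$ into noncommutative power series over $\mathbb Z$ sends $u$ to $1+\delta+\cdots$. Here $\delta\neq0$ is homogeneous of some degree $n\ge1$, and the omitted terms have higher degree. Let $c$ be the greatest common divisor of the coefficients of $\delta$.

Reduce modulo $c\ell$ and discard all terms of degree greater than $n$. In the unit group $Q_1$ of the resulting finite ring, $u^i$ becomes $1+i\delta$, so $u$ has order $\ell$. The image of $F$ in $Q_0\times Q_1$ is the required quotient. $\square$

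**3.2. Two labelled edges.**

**Proposition 3.2.** *Let $w$ be a nontrivial word of exponent $a$. There is an $L_0\geq 1$ with the following property. For each positive multiple $L$ of $L_0$ there are integers $\alpha,\beta,\gamma\ge0$ such that the element*
$$(2)\qquad T(h,h')=\langle hh'\rangle+\alpha\big(\langle h\rangle+\langle h'\rangle\big)+\beta\big(\langle h^{-1}\rangle+\langle h'^{-1}\rangle\big)+\gamma\langle1\rangle$$
*satisfies $a\,T(h,h')\in V_L(w)$ for all $h,h'\in\Gamma$.*

**Proof:** Write $w=u^a$, so that $u$ is not a proper power. After applying an automorphism of $F$, we may assume that $u=y_1\cdots y_m$ is cyclically reduced and that $y_1=x_1$. Let $I=\{i\mid y_i=x_1^{\pm1}\}$. For $i\in I$, put
$$v_i=y_1\cdots y_{i-1}\ \text{ if } y_i=x_1,\qquad v_i=y_1\cdots y_i\ \text{ if }y_i=x_1^{-1}.$$
Thus $v_1=1$. In the Cayley graph of $F$, or of a quotient of $F$, let $(q,j)$ denote the edge from $q$ to $qx_j$. For $i\in I$, the path which starts at $q$ and spells $u$ uses the edge $(qv_i,1)$ in its $i$-th step.

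We first show that, for a suitable $k\ge1$, the only repetition in the list of cosets
$$(3)\qquad v_i^{-1}u^{\mathbb Z}\quad(i\in I),\qquad\qquad u^kv_i^{-1}u^{\mathbb Z}\quad(i\in I)$$
is that the two cosets with $i=1$ are equal.

If $v_i^{-1}u^{\mathbb Z}=v_{i'}^{-1}u^{\mathbb Z}$, then $v_i=u^nv_{i'}$ for some $n$. The bi-infinite path through $1$ spelling $\cdots uuu\cdots$ then uses the same edge in steps $i$ and $nm+i'$. Since it is a reduced path in a tree, $i=i'$. Hence neither half of (3) has repetitions.

Next suppose that, for a fixed pair $(i,i')$, the equality $u^kv_i^{-1}u^{\mathbb Z}=v_{i'}^{-1}u^{\mathbb Z}$ holds for two values of $k$. Then $v_iu^nv_i^{-1}\in u^{\mathbb Z}$ for some $n\ne0$. Maximal cyclic subgroups of $F$ are malnormal, so $v_i\in u^{\mathbb Z}$. It follows that $i=1$, and then that $i'=1$. Every other pair thus excludes at most one value of $k$, and a suitable $k$ exists.

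By Lemma 3.1, there is an $L_0>k$ such that, for each multiple $L$ of $L_0$, some finite quotient $Q$ of $F$ gives $u$ the order $aL$ and keeps distinct cosets in (3) distinct. In the Cayley graph of $Q$ the edges $(1,1)$ and $(u^k,1)$ are different. Label them by $h$ and $h'$, respectively, and label all other edges by $1$. Let $X_j\in M(Q)$ have the label of $(q,j)$ as its entry in position $(q,qx_j)$.

The permutation underlying $u(X_1,\dots,X_d)$ is right multiplication by $u$. This matrix is therefore $aL$-regular, and its cycles are the cosets $qu^{\mathbb Z}$ in $Q$. The holonomy of such a cycle is the product of the labels along the closed path from $q$ spelling $u^{aL}$, a label being inverted when its edge is crossed backwards.

These closed paths, one for each cycle, cross an edge $(f,1)$ exactly once for each $i\in I$, and that crossing belongs to the cycle $fv_i^{-1}u^{\mathbb Z}$. By the choice of $k$ and $Q$, the cycle $u^{\mathbb Z}$ crosses each of the two special edges once, forwards, so it has holonomy $\langle hh'\rangle$. Each $i\in I-\{1\}$, with $y_i=x_1^{\epsilon}$, accounts for two further cycles, of holonomies $\langle h^\epsilon\rangle$ and $\langle h'^\epsilon\rangle$. The remaining cycles cross neither edge. So the type has the form (2), with coefficients independent of $h$ and $h'$.

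Finally, add to each $X_j$ its underlying permutation matrix as a direct summand. This makes each $X_j$ even, and only increases $\gamma$. Lemma 2.1(iii) now gives $aT(h,h')\in V_L(u^a)$. $\square$

## 4. THE UPPER BOUNDS.

**4.1. Two words.**

**Theorem 4.1.** *Let $w_1,w_2$ be nontrivial words with coprime exponents $a_1,a_2$, and let $g\in[\Gamma,\Gamma]$. There are a finite set $\Omega$ and a point $\omega\in\Omega$ such that*
$$g_\omega\in w_1(M^+(\Omega))\,w_2(M^+(\Omega)).$$

**Proof:** We may assume that $g\ne1$. Apply Proposition 3.2 to $w_1$ and to $w_2^{-1}$, with a common $L$. This gives functions $T_1,T_2$ of the form (2), with coefficients $\alpha_i,\beta_i,\gamma_i$. Let $U_i\subseteq\mathcal T$ be the monoid generated by all the elements $a_iT_i(h,h')$. Then
$$U_1\subseteq V_L(w_1)\qquad\text{and}\qquad U_2\subseteq V_L(w_2^{-1}).$$
The following lemma allows us to subtract types.

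**Lemma 4.2.** *The set $\mathcal D=\{\tau_1-\tau_2\mid\tau_1\in U_1,\ \tau_2\in U_2\}$ is a subgroup of $\mathcal T$.*

**Proof:** Let $\tau\mapsto\bar\tau$ be the automorphism of $\mathcal T$ with $\overline{\langle h\rangle}=\langle h^{-1}\rangle$. Since $(hh')^{-1}$ is conjugate to $h^{-1}h'^{-1}$, we have $\overline{T_i(h,h')}=T_i(h^{-1},h'^{-1})$. Hence this automorphism preserves $U_i$. Moreover, $U_i$ contains the elements
$$(4)\qquad a_iT_i(1,1)=q_i\langle1\rangle,$$
$$(5)\qquad a_iT_i(h,1)+a_iT_i(h^{-1},1)=m_i\big(\langle h\rangle+\langle h^{-1}\rangle\big)+2(q_i-m_i)\langle1\rangle,$$
where $m_i=a_i(1+\alpha_i+\beta_i)\geq 1$ and $q_i=a_i(1+2\alpha_i+2\beta_i+\gamma_i)\ge m_i$.

Let $\tau\in U_1$. Its coefficients are nonnegative, so (5) shows that $m_2(\tau+\bar\tau)+c\langle1\rangle\in U_2$ for some $c\ge0$. Multiplying by $q_1$, we find that $\tau+\rho\in U_2$, where
$$\rho=(q_1m_2-1)\tau+q_1m_2\bar\tau+c\,q_1\langle1\rangle .$$
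By (4), $\rho\in U_1$. Therefore $-\tau=\rho-(\tau+\rho)\in\mathcal D$.

Symmetrically, for $\tau\in U_2$ there is a $\rho\in U_2$ with $\tau+\rho\in U_1$, and so $\tau=(\tau+\rho)-\rho\in\mathcal D$. Thus the monoid $\mathcal D$ is closed under negation. $\square$

In particular, $\mathcal D$ contains $U_1$ and $U_2$. Formula (2) gives, for $i=1,2$,
$$(6)\qquad T_i(h,h')-T_i(h,1)-T_i(1,h')+T_i(1,1)=\langle hh'\rangle-\langle h\rangle-\langle h'\rangle+\langle1\rangle .$$
The class of the right hand side in $\mathcal T/\mathcal D$ is thus killed by both $a_1$ and $a_2$, so it is zero. This says that
$$\Gamma\to\mathcal T/\mathcal D,\qquad h\mapsto\langle h\rangle-\langle1\rangle,$$
is a homomorphism. Its target is abelian, so it kills $g$. Hence there are $\tau_1\in U_1$ and $\tau_2\in U_2$ with
$$(7)\qquad \tau_1=\tau_2-\langle1\rangle+\langle g\rangle .$$

Choose an $L$-regular $B\in w_2^{-1}(M^+(\Omega))$ of type $\tau_2$, where $w_2^{-1}$ denotes the inverse word. Since $g\ne1$ and $\tau_1$ has nonnegative coefficients, (7) shows that some cycle of $B$ has trivial holonomy. Let $\omega$ be a point of that cycle. The matrix $A=g_\omega B$ is $L$-regular, and by (7) it has type $\tau_1$. By (1), $A\in w_1(M^+(\Omega))$. As $B^{-1}\in w_2(M^+(\Omega))$, the factorization $g_\omega=AB^{-1}$ proves the theorem. $\square$

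**4.2. Five involutions.**

**Proposition 4.3.** *Let $g\in[\Gamma,\Gamma]$. For some $\Omega$ and some $\omega\in\Omega$, the matrix $g_\omega$ is a product of five involutions in $M^+(\Omega)$.*

**Proof:** For $a,b\in\Gamma$ one has the following products of involutions:
$$(8)\qquad
\begin{pmatrix}0&a&0&0\\a^{-1}&0&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix}
\begin{pmatrix}0&0&1&0\\0&0&0&b\\1&0&0&0\\0&b^{-1}&0&0\end{pmatrix}
\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix}
=\mathrm{diag}(ab,a^{-1},b^{-1},1),$$
$$(9)\qquad\begin{pmatrix}0&a\\a^{-1}&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}=\mathrm{diag}(a,a^{-1}).$$

Write $g=h_1\cdots h_m$ with $m\ge4$, where the factors can be arranged in mutually inverse pairs. Put $f_0=1$ and $f_j=h_1\cdots h_j$. By (8), the matrix
$$\Delta=\bigoplus_{j=1}^m\mathrm{diag}(f_j,f_{j-1}^{-1},h_j^{-1},1)$$
is a product of three even involutions. One of its diagonal entries is $f_m=g$, say at $\omega$. The others consist of mutually inverse pairs and $m+1$ further entries equal to $1$.

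By (9), $\Delta^{-1}g_\omega$ is a product of two involutions, each of which has one transposition for each pair. If the number of pairs is odd, we treat two of the further entries $1$ as one more pair. Both involutions are then even, and $g_\omega=\Delta\cdot(\Delta^{-1}g_\omega)$ is the desired product. $\square$

**4.3. Passage to stable groups.** Let $P$ be an object of a symmetric monoidal category, with product $\oplus$. Put $G_n=\mathrm{Aut}(P^{\oplus n})$, let $G$ be the direct limit of these groups under $g\mapsto g\oplus1$, and let $E=[G,G]$.

**Theorem 4.4.** (i) *If $w_1,w_2$ are nontrivial words with coprime exponents, then $E=w_1(E)w_2(E)$.*

(ii) *For any three nontrivial words, $E=w_1(E)w_2(E)w_3(E)$.*

(iii) *Every element of $E$ is a product of five involutions in $E$.*

**Proof:** For $a,b\in G_m$, the element $a\oplus a^{-1}$ is the commutator of $a\oplus1$ with the interchange of the two summands, and
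$$[a,b]\oplus1\oplus1=[\,a\oplus a^{-1}\oplus1,\ b\oplus1\oplus b^{-1}\,].$$
Hence any element of $E$ is represented by some $g\in[\Gamma,\Gamma]$, where $\Gamma=[G_n,G_n]$ and $n$ is large.

Given $\omega\in\Omega$, order $\Omega$ so that $\omega$ comes first. Block matrices then define a homomorphism $M(\Omega)\to G_{n|\Omega|}\to G$, which sends $g_\omega$ to the given element. It sends $M^+(\Omega)$ into $E$, since the diagonal matrices and the even permutations go into $E$. Thus (i) follows from Theorem 4.1, and (iii) from Proposition 4.3.

For (ii), write $w_1$ and $w_2$ in disjoint sets of letters, generating free groups $F'$ and $F''$. The word $w=w_1w_2\in F'*F''$ is cyclically reduced of syllable length two. A proper power in a free product is either conjugate into a factor or has cyclic syllable length at least four. Therefore $e(w)=1$. Since $w(E)=w_1(E)w_2(E)$, it remains only to apply (i) to $w$ and $w_3$. $\square$

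If $P$ is the free $R$-module of rank one, then $E=E(R)$. This proves Theorem 1.2, the first half of Theorem 1.3, and the implication (a) $\Rightarrow$ (b) in Theorem 1.1. The implication (b) $\Rightarrow$ (c) is trivial.

**Remark:** Other choices of $P$ give the same bounds for the commutator subgroups of the stable symplectic, orthogonal and unitary groups, and of the stable automorphism group of free groups. $\square$

## 5. A CENTRAL EXTENSION IN CHARACTERISTIC $p$.

We now fix a prime $p$.

**5.1. The cocycle.** Let $S$ be a commutative $\mathbb F_p$-algebra, let $\Omega^1_S$ be its module of Kähler differentials over $\mathbb F_p$, and put
$$\mathcal B(S)=\Omega^1_S\otimes_S\Omega^1_S .$$
We use the tensor square, rather than the exterior square, in order to include $p=2$. For matrices $\varphi,\psi$ with entries in $\Omega^1_S$, let $\mathrm{tr}(\varphi\otimes\psi)=\sum_{i,j}\varphi_{ij}\otimes\psi_{ji}$. For $A,B\in GL(S)$, define
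$$c(A,B)=\mathrm{tr}\big(A^{-1}dA\otimes dB\,B^{-1}\big)\in\mathcal B(S).$$
By the Leibniz rule, $c(A,B)+c(AB,C)$ and $c(B,C)+c(A,BC)$ are both equal to
$$c(A,B)+c(B,C)+\mathrm{tr}\big(A^{-1}dA\otimes B\,dC\,C^{-1}B^{-1}\big).$$
So the multiplication $(A,\theta)(B,\eta)=(AB,\ \theta+\eta+c(A,B))$ defines a central extension
$$(10)\qquad 0\to\mathcal B(S)\to\widetilde{GL}(S)\to GL(S)\to1,$$
which is natural in $S$.

We write $\tilde A$ for any lift of $A$. The elements $[\tilde A,\tilde B]$ and $\tilde A^p$ do not depend on the lifts chosen, because $\mathcal B(S)$ is central and killed by $p$. If $p$ is odd, each involution $A$ has exactly one lift which is an involution, and we denote it by $\hat A$.

**Lemma 5.1.** *If $S$ is a polynomial ring over $\mathbb F_p$ in finitely many variables, then (10) splits.*

**Proof:** For a regular Noetherian ring $S'$, one has $K_i(S'[x])\cong K_i(S')$, [17, Section 6]. Hence $K_1(S)=\mathbb F_p^\times$ and $K_2(S)=K_2(\mathbb F_p)=0$. Also $K_2(S)=H_2(E(S);\mathbb Z)$; see [16] for this and for $K_2(\mathbb F_p)$. Since $E(S)$ is perfect, the universal coefficient theorem gives $H^2(E(S);\mathcal B(S))=0$. The index $p-1$ of $E(S)$ in $GL(S)$ is invertible on $\mathcal B(S)$, so restriction to $E(S)$ is injective on $H^2(GL(S);\mathcal B(S))$. $\square$

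**5.2. Rank estimates over a field.** Let $K$ be an infinite field of characteristic $p$. The *rank* of an element of $\mathcal B(K)$ is the least number of pure tensors of which it is the sum. Rank is subadditive. If a subfield $K_0\subseteq K$ is generated by $m$ elements, their differentials span $\Omega^1_{K_0}$, and so

$$(11)\qquad\text{every element in the image of }\mathcal B(K_0)\to\mathcal B(K)\text{ has rank at most }m.$$

**Lemma 5.2.** *If $Z,T\in GL_n(K)$ commute, then $[\tilde Z,\tilde T]\in\mathcal B(K)$ has rank at most $2n$.*

**Proof:** The element $[\tilde Z,\tilde T]$ is central, so it is unchanged by simultaneous conjugation of $Z$ and $T$. We may therefore assume that
$$K^n=\bigoplus_iV_i,\qquad V_i=K[z]/(f_i),$$
with the monomial bases, where each $f_i$ is a power of a monic irreducible polynomial and $Z$ is multiplication by $z$. The centralizer $\mathcal C$ of $Z$ in $GL_n(K)$ consists of the invertible block matrices $(T_{ij})$ of $K[z]$-linear maps $T_{ij}:V_j\to V_i$. The map
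$$\chi:\mathcal C\to\mathcal B(K),\qquad\chi(T)=[\tilde Z,\tilde T],$$
is a homomorphism.

Call $1+\varphi$ a *transvection* if $\varphi:V_j\to V_i$ is $K[z]$-linear and $i\ne j$. Choose $\lambda\in K-\{0,1\}$, and let $D\in\mathcal C$ act as $\lambda$ on $V_i$ and as $1$ on the other summands. Then $1+\varphi=[D,\,1+(\lambda-1)^{-1}\varphi]$. So $\chi$ kills all transvections.

Multiplication by transvections makes any $T\in\mathcal C$ block diagonal. Indeed, if $T'=T^{-1}$, then $\sum_jT'_{1j}T_{j1}=1$ in the local ring $K[z]/(f_1)$. If $T_{11}$ is not a unit, then $T'_{1j}T_{j1}$ is a unit for some $j\ne1$, and adding $T'_{1j}$ times row $j$ to row $1$ makes the corner entry a unit. One then clears the first row and column and continues by induction.

We may thus assume that $T$ acts on each $V_i$ as a polynomial of degree less than $\deg f_i$. The coefficients of these polynomials, with the nonleading coefficients of the $f_i$, number at most $2n$. The field they generate contains all entries of $Z$ and $T$. Naturality and (11) finish the proof. $\square$

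**Lemma 5.3.** *If $X,Y\in GL_n(K)$ and $X^pY^p=1$, then $\tilde X^p\tilde Y^p\in\mathcal B(K)$ has rank at most $4n$.*

**Proof:** Let $X_0,Y_0$ be the rational canonical forms of $X,Y$. Their entries lie in a subfield $K_0$ with at most $2n$ generators. The matrices $X_0^p$ and $Y_0^{-p}$ are similar over $K$, and hence over $K_0$. After conjugating $Y_0$ in $GL_n(K_0)$, we may assume that $X_0^p=Y_0^{-p}$. Call this matrix $Z$.

After a simultaneous conjugation of $X$ and $Y$, we have $X=X_0$ and $Y=TY_0T^{-1}$ with $T\in GL_n(K)$. Then $TZT^{-1}=Y^{-p}=X^p=Z$, and
$$\tilde X^p\tilde Y^p=\big(\tilde X_0^p\tilde Y_0^p\big)\big(\tilde Y_0^{-p}\,\tilde T\,\tilde Y_0^p\,\tilde T^{-1}\big)=\big(\tilde X_0^p\tilde Y_0^p\big)\,[\tilde Z,\tilde T].$$
The first factor comes from $\mathcal B(K_0)$, so it has rank at most $2n$ by (11). The second has rank at most $2n$ by Lemma 5.2. $\square$

**Lemma 5.4.** *Let $p$ be odd. If $X_1,\dots,X_4\in GL_n(K)$ are involutions with product $1$, then $\eta=\hat X_1\hat X_2\hat X_3\hat X_4\in\mathcal B(K)$ has rank at most $2n$.*

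**Proof:** We have $\hat X_1\hat X_2\hat X_3=\eta\hat X_4$. The square of this element is $2\eta$, in the additive notation for $\mathcal B(K)$. On the other hand,
$$(\hat X_1\hat X_2\hat X_3)^2=[\hat X_1\hat X_2,\ \hat X_3\hat X_2].$$
Hence $X_1X_2$ and $X_3X_2$ commute, and Lemma 5.2 bounds the rank of $2\eta$, which equals that of $\eta$. $\square$

## 6. THE LOWER BOUNDS.

Let $\Lambda=\mathbb Z\langle s_1,t_1,\dots,s_5,t_5\rangle$ be the free ring on ten generators, and put
$$g=\prod_{i=1}^5\,[\,e_{12}(s_i),\ e_{21}(t_i)\,]\ \in E_2(\Lambda).$$

**Theorem 6.1.** *In $GL(\Lambda)$, the matrix $g$ is not a product of two $p$-th powers for any prime $p$, and it is not a product of four involutions.*

**Proof:** Fix a prime $p$ and an integer $r\ge1$. Let $S$ be the polynomial ring over $\mathbb F_p$ on the $10r^2$ entries of generic $r\times r$ matrices $\mathbf s_1,\mathbf t_1,\dots,\mathbf s_5,\mathbf t_5$. Substitution gives a ring homomorphism $\Lambda\to M_r(S)$, and so group homomorphisms $\rho:GL_N(\Lambda)\to GL_{Nr}(S)$.

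Put $A_i=\rho(e_{12}(s_i))$ and $B_i=\rho(e_{21}(t_i))$, and define $\theta\in\mathcal B(S)$ by
$$(12)\qquad\prod_{i=1}^5\,[\tilde A_i,\tilde B_i]=(\rho(g),\theta).$$

**Lemma 6.2.** *There is a homomorphism from $S$ to an infinite field $K$ under which $\rho(g)$ becomes $1$ and $\theta$ becomes a tensor $\theta_K$ of rank at least $2r^2$.*

**Proof:** The module $\Omega^1_S$ is free on the differentials of the variables, so $\theta$ is a square matrix over $S$ of size $10r^2$. We compute its value $\theta(0)$ at the origin.

Consider the subgroup of pairs $(A,\eta)\in\widetilde{GL}(S)$ with $A(0)=1$. The map $(A,\eta)\mapsto((dA)(0),\eta(0))$ is a homomorphism from this subgroup to the group with multiplication
$$(\varphi,\eta)(\psi,\eta')=\big(\varphi+\psi,\ \eta+\eta'+\mathrm{tr}(\varphi\otimes\psi)\big).$$
In the latter group, the commutator of these two elements is $\big(0,\ \mathrm{tr}(\varphi\otimes\psi)-\mathrm{tr}(\psi\otimes\varphi)\big)$. Consequently,
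$$\theta(0)=\sum_{i=1}^5\big(\mathrm{tr}(d\mathbf s_i\otimes d\mathbf t_i)-\mathrm{tr}(d\mathbf t_i\otimes d\mathbf s_i)\big).$$
This is the standard symplectic tensor, which is nondegenerate in every characteristic. So $\det\theta$ does not lie in the maximal ideal $\mathfrak m$ of the origin.

The $4r^2$ entries of $\rho(g)-1$ generate an ideal $J\subseteq\mathfrak m$. Choose a prime $\mathfrak p\subseteq\mathfrak m$ minimal over $J$, and let $K$ be the fraction field of $S/\mathfrak p$. By Krull's height theorem, $\mathfrak p$ has height at most $4r^2$. Hence $K$ has transcendence degree at least $6r^2$ over $\mathbb F_p$. In particular, $K$ is infinite and $\dim_K\Omega^1_K\ge6r^2$. The surjection
$$\pi:\Omega^1_S\otimes_SK\to\Omega^1_K$$
therefore has a kernel of dimension at most $4r^2$.

Since $\det\theta\notin\mathfrak p$, the matrix $\theta$ has rank $10r^2$ over $K$. Applying $\pi$ to either tensor factor lowers the rank by at most $4r^2$. Thus $\theta_K=(\pi\otimes\pi)(\theta)$ has rank at least $2r^2$. $\square$

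Suppose now that $g=X^pY^p$ in $GL_N(\Lambda)$, and choose $r>2N$. Write $X'=\rho(X)$ and $Y'=\rho(Y)$. We apply a splitting from Lemma 5.1 to the equation $\prod_i[A_i,B_i]=X'^pY'^p$. Since commutators and $p$-th powers do not depend on the lifts, (12) gives
$$(\rho(g),\theta)=\tilde X'^p\,\tilde Y'^p\quad\text{in }\widetilde{GL}(S).$$
Pass to the field $K$ of Lemma 6.2. There $X'^pY'^p=1$, and Lemma 5.3, with $n=Nr$, yields
$$2r^2\le\operatorname{rank}\theta_K\le4Nr .$$
This contradicts the choice of $r$.

Suppose instead that $g=X_1X_2X_3X_4$ with involutions $X_i\in GL_N(\Lambda)$. Take $p=3$ and $r>N$. A splitting sends each $\rho(X_i)$ to its unique involutory lift, so $(\rho(g),\theta)$ is the product of these four lifts. Over $K$, Lemma 5.4 gives $2r^2\le2Nr$, which is again a contradiction. $\square$

It remains to reduce the number of generators from ten to two.

**Proof of Theorems 1.1 and 1.3, concluded:** Let $\varepsilon_{ij}$ be the matrix units of $M_5(\Lambda)$. Define a ring homomorphism $f:\mathbb Z\langle s,t\rangle\to M_5(\Lambda)$ by
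$$f(s)=\varepsilon_{12}+\varepsilon_{23}+\varepsilon_{34}+\varepsilon_{45},\qquad f(t)=\varepsilon_{51}+C,$$
where $C$ has zero first column and zero last row, and has the ten generators of $\Lambda$ among its sixteen other entries.

The image of $f$ contains $f(s)^4f(t)=\varepsilon_{11}$ and $f(t)\varepsilon_{11}=\varepsilon_{51}$. It therefore contains the cyclic permutation matrix $f(s)+\varepsilon_{51}$, then all matrix units, and then each generator of $\Lambda$ in each position. So $f$ is onto. The induced homomorphism
$$GL(\mathbb Z\langle s,t\rangle)\to GL(M_5(\Lambda))\cong GL(\Lambda)$$
thus maps $E(\mathbb Z\langle s,t\rangle)$ onto the commutator subgroup $E(\Lambda)$.

Let $g'\in E(\mathbb Z\langle s,t\rangle)$ be a preimage of $g$. By Theorem 6.1, $g'$ is not a product of four involutions, which completes Theorem 1.3. Nor is it a product of two $p$-th powers. If a prime $p$ divides both $e(w_1)$ and $e(w_2)$, then all values of $w_1$ and $w_2$ are $p$-th powers, so (c) fails. This proves (c) $\Rightarrow$ (a) in Theorem 1.1. $\square$
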